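\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Equations in central extensions of hyperbolic groups]
{A short solution of the Equation Problem in central extensions of
hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang proved that one can decide whether a finite system of equations
in a central extension of a hyperbolic group has a solution. We give a
short proof, by pulling the extension back to a virtually free group,
over which it virtually splits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\langle X\mid R\rangle$ be a finitely presented group and $U$ a
finite set of variables. An {\em equation system} in $G$ is a finite
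list of equalities between words in $U^{\pm1}\cup X^{\pm1}$. A {\em
solution} is a tuple in $G^{U}$ that makes all of them true. The {\em
Equation Problem} is {\em solvable} in a class of groups if a single
algorithm, given a finite presentation of a group in the class and an
equation system in that group, determines whether a solution exists.

Makanin \cite{Mak} solved the problem for free groups. Rips and Sela
\cite{RS} introduced canonical representatives in order to lift
equations from a torsion free hyperbolic group to a free group. Dahmani
and Guirardel \cite{DGu} treated all hyperbolic groups by lifting to a
virtually free group instead. Solvability does not in general pass to
central extensions: it holds for $\mathbb Z^{2}$ and fails for the
Heisenberg group \cite{DLS}. Liang \cite{Li} showed that it does pass
when the quotient is hyperbolic, and our purpose is to give a simpler
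proof of his theorem.

\begin{theorem}[Liang]\label{Main}
There is an algorithm which, given a finite presentation of a central
extension $E$ of a hyperbolic group and an equation system in $E$,
decides whether the system has a solution.
\end{theorem}

Both the kernel and the quotient may have torsion, and neither is part
of the input.

Liang lifts solutions from the hyperbolic quotient along a symmetric
section, and controls the resulting cocycle by two families of automata
built from the regular cocycles of Neumann and Reeves \cite{NR}. We use
no such section, and we have no cocycle to control. Instead we lift the
equations to the fibre product $P$ of $E$ and the virtually free group
$V$ of Dahmani and Guirardel. The classical transfer embeds $P$ in
$V\times\mathbb Z^{r}$ with finite index, and the two coordinates can
then be treated separately.

The plan of reducing to pairs of systems, one in $V$ and one in an
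abelian group, is Liang's. Like him, we take as given the results of
\cite{DGu} on hyperbolic and virtually free groups, and we locate the
centre of $E$ by the algorithm of Bridson and Reeves \cite{BR}. That
preliminary step is our only use of \cite{NR}, and no result of
\cite{Li} is used. Our treatment of $P$ is an elementary, uniform
instance of the method of Ciobanu, Holt and Rees \cite{CHR} for virtual
direct products. The new step is the passage from $E$ to $P$.

This step does not need centrality, which is useful for Seifert fibered
spaces. When the base orbifold has negative Euler characteristic, Gray
and Levine \cite{GL} observe that Theorem \ref{Main} applies to a
subgroup of index at most two in the fundamental group. They conjecture
that the Equation Problem is solvable in the whole group. Together with
\cite{CHR}, our argument confirms this.

\begin{corollary}\label{Seifert}
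Let $E$ be a group with a finitely generated abelian normal subgroup
$A$, such that $E/A$ is hyperbolic and the centralizer of $A$ has
finite index. Then the Equation Problem is solvable in the group $E$.
In particular, it is solvable in the fundamental group of any compact
Seifert fibered space whose base orbifold has negative Euler
characteristic.
\end{corollary}

Section \ref{P} states the results we quote and explains the idea.
Section \ref{fibre} solves equations in the fibre product. Section
\ref{proof} deduces Theorem \ref{Main} and Corollary \ref{Seifert}.

\section{Preliminaries}\label{P}

\subsection{Equation Problem in hyperbolic groups}\label{hyp}

Let $\Gamma$ be a hyperbolic group, given by a finite presentation with
generating set $X$, and write $|g|_{X}$ for word length. From the
presentation one can compute an integer hyperbolicity constant
$\delta\geq1$ and solve the word problem \cite{Pap}.

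The following construction is from \cite[Section 9]{DGu}. Let
$\mathcal K$ be the graph whose vertices are the nonempty subsets of
$\Gamma$ of diameter at most $50\delta$, two of them being adjacent
when one properly contains the other. This is the $1$-skeleton of a
barycentrically subdivided Rips complex, and $\Gamma$ acts on it by
left translation. We identify $g\in\Gamma$ with the vertex $\{g\}$.
Every vertex is within distance $1$ of $\Gamma$, and
$d_{\mathcal K}(1,g)\leq 2|g|_{X}$.

Let $V$ be the set of reduced edge paths in $\mathcal K$ from $1$ to a
point of $\Gamma$. For $v\in V$, write $|v|$ for its length and
$\pi(v)$ for its endpoint. The product $vv'$ is obtained by following
$v$ with the translate $\pi(v)v'$ and cancelling backtracks. This makes
$V$ a group and $\pi:V\to\Gamma$ an epimorphism, and
$|vv'|\leq|v|+|v'|$. The group $V$ is virtually free
\cite[Lemma 9.9]{DGu}. Using the word problem in $\Gamma$, we can
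multiply in $V$, evaluate $\pi$, and list each of the finite sets
$V_{\leq k}=\{v\in V: |v|\leq k\}$.

As Liang points out \cite[Lemma 2.2]{Li}, one needs a presentation of
$V$ whose generators are known as paths. Here is a direct way to get
one.

\begin{lemma}\label{presV}
The group $V$ is presented by the generators $Y=V_{\leq3}$ and all the
relations $yy'=y''$ $(y,y',y''\in Y)$ that hold in $V$.
\end{lemma}

\begin{proof}
We use Macbeath's theorem \cite[Theorem I.8.10]{BH}: if a group acts by
homeomorphisms on a path connected, simply connected space, and the
translates of a path connected open set $B$ cover the space, then the
group is presented by the generators $\{y: yB\cap B\neq\emptyset\}$ and
some relations of the form $yy'=y''$.

Let $T$ be the universal cover of $\mathcal K$. Its vertices are the
reduced paths starting at $1$, so the rule defining the product of $V$
also defines an action of $V$ on $T$. If $o$ is the constant path, then
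$d_{T}(o,vo)=|v|$, and every point of $T$ is within $3/2$ of the orbit
$Vo$. Take $B$ to be the open ball of radius $2$ about $o$. Its
translates cover $T$, and $vB$ meets $B$ exactly when $|v|\leq3$.
\end{proof}

This presentation is computable, and any path in $V$ can be written as
a word in $Y$ by trying all words in turn.

We need two results of Dahmani and Guirardel. The first is
\cite[Proposition 9.10]{DGu}, which rests on the canonical
representatives of \cite{RS}.

\begin{proposition}[Dahmani--Guirardel]\label{DG}
Let $w_{i}=u_{i,1}u_{i,2}u_{i,3}$, for $1\leq i\leq n$, be words with
$u_{i,j}\in U^{\pm1}$. From these words and the presentation of
$\Gamma$ one can compute an integer $\kappa$ with the following
property. For each solution $(g_{u})\in\Gamma^{U}$ of
$w_{1}=\dots=w_{n}=1$, there are $v_{u},l_{i,j}\in V$ and
$c_{i,j}\in V_{\leq\kappa}$ such that
\begin{enumerate}
\item[(a)] $\pi(v_{u})=g_{u}$ and $|v_{u}|\leq\kappa(|g_{u}|_{X}+1)$
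for all $u\in U$;
\item[(b)] $v_{u_{i,j}}=l_{i,j}c_{i,j}l_{i,j+1}^{-1}$ for all $i,j$,
where $j$ is read modulo $3$ and $v_{u^{-1}}$ means $v_{u}^{-1}$.
\end{enumerate}
\end{proposition}

The inequality in (a) is a weak form of the statement in \cite{DGu}
that $v_{u}$ is a $(\lambda_{1},\mu_{1})$-quasi-geodesic in
$\mathcal K$, for explicit constants $\lambda_{1},\mu_{1}$. That
statement gives $|v_{u}|\leq\lambda_{1}(2|g_{u}|_{X}+\mu_{1})$, and we
have enlarged $\kappa$ to absorb the constants. We use (b) only through
the product of its three equations:
\begin{equation}\label{conj}
w_{i}\big((v_{u})_{u\in U}\big)
=l_{i,1}\,(c_{i,1}c_{i,2}c_{i,3})\,l_{i,1}^{-1}.
\end{equation}

The second result is a special case of \cite[Theorem 3]{DGu}.

\begin{theorem}[Dahmani--Guirardel]\label{VF}
There is an algorithm which, given a finite presentation of a virtually
free group $V$, an equation system in $V$ with variables $U$, a
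homomorphism $\chi$ from $V$ to a finite group $Q$, and a tuple
$(t_{u})\in Q^{U}$, decides whether the system has a solution $(v_{u})$
with $\chi(v_{u})=t_{u}$ for all $u$.
\end{theorem}

The theorem in \cite{DGu} allows each variable to be constrained to any
rational subset of $V$. A fibre of $\chi$ is such a subset, the Cayley
graph of $Q$ on the images of the generators being an automaton for it.

\subsection{Idea of the proof of Theorem \ref{Main}}

Let $p:E\to\Gamma$ be a central extension with kernel $A$. A system in
$E$ may have infinitely many solutions modulo $A$, so we cannot test
them one at a time to see whether they lift. In \eqref{conj}, however,
the only unbounded part of the right side is the conjugator. Suppose we
record a solution in $E$ side by side with its representatives in $V$.
On these pairs $w_{i}$ takes a value $(lcl^{-1},1)$, which is conjugate
to one of finitely many elements $(c,1)$. Being conjugate to a given
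element is itself an equation. So the original system is equivalent to
a finite disjunction of systems in the group of pairs. That group is a
central extension of $V$, and it is easy to handle because extensions
of free groups split.

\subsection{Central extensions of hyperbolic groups}

We must first extract an extension from the presentation of $E$. A
central extension of a hyperbolic group by a finitely generated abelian
group is biautomatic \cite{NR}. From a finite presentation of a
biautomatic group one can compute words generating the centre, and a
finite presentation of the centre on those generators
\cite[Propositions 1.1 and 1.5]{BR}.

\begin{lemma}\label{centre}
Given a finite presentation of a central extension $E$ of a hyperbolic
group, one can compute words $z_{1},\dots,z_{r}$ forming a basis of a
central subgroup $A\cong\mathbb Z^{r}$ such that $E/A$ is hyperbolic.
\end{lemma}

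\begin{proof}
Let $A_{0}$ be a central subgroup with $E/A_{0}$ hyperbolic. As
$E/A_{0}$ is finitely presented, $A_{0}$ is the normal closure of a
finite set, and being central it is finitely generated. So we can
compute a presentation of the centre $Z$ of $E$. The Smith normal form
then gives a basis of a free abelian subgroup $A$ of finite index in
$Z$.

A hyperbolic group has finite centre or is virtually cyclic. In either
case its quotients by central subgroups are hyperbolic. Hence $E/Z$ is
hyperbolic, and so is $E/A$, which maps onto $E/Z$ with finite kernel.
\end{proof}

\section{The fibre product}\label{fibre}

Let $E=\langle X\mid R\rangle$ and $A$ be as in Lemma \ref{centre}. Let
$p$ be the projection to
$\Gamma=E/A=\langle X\mid R,z_{1},\dots,z_{r}\rangle$, and let
$\pi:V\to\Gamma$ be as in Section \ref{hyp}. Define
\[
P=\{(v,e)\in V\times E:\pi(v)=p(e)\}.
\]
The projection $P\to V$ is onto. Its kernel is the central subgroup
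$\{1\}\times A$, which we identify with $A$. We use additive notation
for calculations inside $A$.

\subsection{Embedding $P$ in $V\times A$}

We first write down the usual presentation of $P$ as an extension. For
each $y\in Y$, choose an $X$-word $\tilde y$ representing $\pi(y)$, and
put $\hat y=(y,\tilde y)\in P$. The generators are the $\hat y$ and the
$z_{k}$. The relations say that each $z_{k}$ is central, and that
\[
\hat y\hat y'=a\hat y'',\qquad\text{where }
a=\tilde y\tilde y'(\tilde y'')^{-1}\in A,
\]
for each relation $yy'=y''$ of Lemma \ref{presV}. An $X$-word known to
lie in $A$ can be expressed in the $z_{k}$ by enumerating the
consequences of $R$. So this presentation is computable. For the same
reason, any given pair $(v,e)\in P$ can be written in the generators:
write $v$ as a word in $Y$, take the same word in the $\hat y$, and
correct it by an element of $A$.

\begin{lemma}\label{transfer}
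One can compute an integer $m\geq1$ and a homomorphism $\tau:P\to A$
such that $\tau(a)=ma$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $F$ be a free subgroup of finite index $m$ in $V$, and $H$ its
preimage in $P$. Since $F$ is free and $A$ is central,
$H\cong F\times A$. So there is a homomorphism $\rho:H\to A$ which is
the identity on $A$. We take $\tau$ to be its transfer. That is, choose
a set $S$ of representatives for the left cosets of $H$ in $P$. For
$g\in P$ and $s\in S$, write $gs=(g\cdot s)\,h(g,s)$ with
$g\cdot s\in S$ and $h(g,s)\in H$, and put
\[
\tau(g)=\sum_{s\in S}\rho\big(h(g,s)\big).
\]
We have $h(gg',s)=h(g,g'\cdot s)h(g',s)$, and $s\mapsto g'\cdot s$
permutes $S$, so $\tau$ is a homomorphism. If $a\in A$, then $h(a,s)=a$
for all $s$, so $\tau(a)=ma$.

This proves existence. To find a pair $(m,\tau)$, run through all
$m\geq1$ and all choices of the values $\tau(\hat y)\in A$, with
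$\tau(z_{k})=mz_{k}$, until the relations of $P$ are satisfied.
\end{proof}

Let $Q$ be the finite group $A/mA$. Since $\tau(A)=mA$, the map $\tau$
induces a homomorphism $\chi$ from $V=P/A$ to $Q$, given on generators
by $\chi(y)=\tau(\hat y)+mA$.

\begin{lemma}\label{embedding}
The map $(v,e)\mapsto(v,\tau(v,e))$ is an isomorphism from $P$ onto
\[
\{(v,a)\in V\times A:\chi(v)=a+mA\}.
\]
\end{lemma}

\begin{proof}
The map is a homomorphism. The elements of $P$ over a given $v\in V$
form a coset $gA$, and $\tau(ga)=\tau(g)+ma$. As $A$ is torsion free,
$\tau$ maps this coset bijectively onto the coset
$\tau(g)+mA=\chi(v)$.
\end{proof}

\subsection{Equations in $P$}

\begin{proposition}\label{solveP}
There is an algorithm which, given the presentation of $E$ and an
equation system $\mathcal P$ in $P$, decides whether $\mathcal P$ has a
solution.
\end{proposition}

\begin{proof}
Let $U$ be the set of variables. Applying the projection $P\to V$ to
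the constants of $\mathcal P$ gives a system $\mathcal V$ in $V$, and
applying $\tau$ gives a system $\mathcal W$ in $A$. By Lemma
\ref{embedding}, $\mathcal P$ has a solution if and only if, for some
tuple $(t_{u})$ in the finite set $Q^{U}$, both of the following hold:
\begin{enumerate}
\item[(i)] $\mathcal V$ has a solution $(v_{u})$ with
$\chi(v_{u})=t_{u}$ for all $u$;
\item[(ii)] $\mathcal W$ has a solution $(a_{u})$ with $a_{u}+mA=t_{u}$
for all $u$.
\end{enumerate}
Theorem \ref{VF} decides (i). For (ii), choose representatives
$\tilde t_{u}\in A$ of the $t_{u}$ and substitute
$a_{u}=\tilde t_{u}+ma'_{u}$. This gives a system of linear equations
over $\mathbb Z$, which is decided by the Smith normal form.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{proof}

Let $\mathcal E$ be an equation system in $E$. We may assume that it
has the triangular form
\[
\mathcal E=\left\{\begin{array}{ll}
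w_{i}=1 & (1\leq i\leq n),\\
u=e_{u} & (u\in C),
\end{array}\right.
\]
where each $w_{i}$ is a word of length three in $U^{\pm1}$, the set $C$
is contained in $U$, and each $e_{u}\in E$ is given by an $X$-word, say
of length $\ell_{u}$. To reach this form, write each equation as $w=1$
and name each constant by a new variable. Repeatedly replace an
equation $xyw'=1$ of length greater than three by $xyz^{-1}=1$ and
$zw'=1$, with $z$ new. Finally, pad short equations with a variable
naming the constant $1$.

Let $\kappa$ be the constant of Proposition \ref{DG} for
$w_{1},\dots,w_{n}$. Let $\Theta$ be the set of tuples
$\theta=\big((c_{i})_{1\leq i\leq n},(b_{u})_{u\in C}\big)$ of elements
of $V$ that satisfy two conditions.

\smallskip
{\bf Condition 1}: $|c_{i}|\leq3\kappa$ and $\pi(c_{i})=1$ for all $i$.

\smallskip
{\bf Condition 2}: $|b_{u}|\leq\kappa(\ell_{u}+1)$ and
$\pi(b_{u})=p(e_{u})$ for all $u\in C$.

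\smallskip
The set $\Theta$ is finite, and we can list it using the word problem
in $\Gamma$. For $\theta\in\Theta$ the pairs $(c_{i},1)$ and
$(b_{u},e_{u})$ lie in $P$. So, with new variables $x_{1},\dots,x_{n}$,
we can form the following system in $P$:
\[
\mathcal P_{\theta}=\left\{\begin{array}{ll}
w_{i}=x_{i}\,(c_{i},1)\,x_{i}^{-1} & (1\leq i\leq n),\\
u=(b_{u},e_{u}) & (u\in C).
\end{array}\right.
\]

\begin{theorem}\label{lift}
The system $\mathcal E$ is satisfiable in $E$ exactly when at least one
of the systems $\mathcal P_{\theta}$, $\theta\in\Theta$, is satisfiable
in $P$.
\end{theorem}

\begin{proof}
The projection $P\to E$ sends $(c_{i},1)$ to $1$ and $(b_{u},e_{u})$ to
$e_{u}$. It therefore takes a solution of $\mathcal P_{\theta}$ to a
solution of $\mathcal E$.

Conversely, let $(f_{u})\in E^{U}$ be a solution of $\mathcal E$. Apply
Proposition \ref{DG} to $g_{u}=p(f_{u})$, and put
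\[
c_{i}=c_{i,1}c_{i,2}c_{i,3},\qquad l_{i}=l_{i,1},\qquad
b_{u}=v_{u}\quad(u\in C).
\]
Then $|c_{i}|\leq3\kappa$, and by \eqref{conj} the element $\pi(c_{i})$
is conjugate to $w_{i}((g_{u}))=1$. This is Condition 1. For $u\in C$
we have $g_{u}=p(e_{u})$ and $|g_{u}|_{X}\leq\ell_{u}$, so Condition 2
follows from Proposition \ref{DG}(a). Thus
$\theta=((c_{i}),(b_{u}))$ belongs to $\Theta$.

Choose $h_{i}\in E$ with $p(h_{i})=\pi(l_{i})$. Give $u$ the value
$(v_{u},f_{u})\in P$, and give $x_{i}$ the value $(l_{i},h_{i})\in P$.
The equations $u=(b_{u},e_{u})$ hold by construction. By \eqref{conj},
the word $w_{i}$ takes the value
\[
(l_{i}c_{i}l_{i}^{-1},1)=(l_{i},h_{i})\,(c_{i},1)\,(l_{i},h_{i})^{-1}.
\]
So these values solve $\mathcal P_{\theta}$.
\end{proof}

The algorithm of Theorem \ref{Main} is now as follows. From the
presentation of $E$, compute $A$ and $\Gamma$ by Lemma \ref{centre},
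and then $V$ and $P$. List $\Theta$, and test each $\mathcal P_{\theta}$
by Proposition \ref{solveP}. Answer ``yes'' if one of them has a
solution, and ``no'' otherwise. The answer is correct by Theorem
\ref{lift}. This proves Theorem \ref{Main}. \qed

\begin{proof}[Proof of Corollary \ref{Seifert}]
Fix a finite presentation of $E$, which exists because $A$ and
$\Gamma=E/A$ are finitely presented. The definitions of $P$ and
$\mathcal P_{\theta}$ and the proof of Theorem \ref{lift} use only that
$p:E\to\Gamma$ is an epimorphism onto a hyperbolic group. The group $P$
is finitely generated, being an extension of $V$ by $A$, and the
constants of $\mathcal P_{\theta}$ can be written in fixed generators
of $P$ by enumeration. So it suffices to solve equations in the fixed
group $P$.

By hypothesis $V=P/A$ acts on $A$ through a finite group. Hence some
free subgroup $F$ of finite index in $V$ acts trivially, and its
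preimage in $P$ is isomorphic to $F\times A$. So $P$ is either
virtually abelian, or virtually the direct product of an abelian group
and a non-elementary hyperbolic group. The Equation Problem is solvable
in every finitely generated group of either kind
\cite[Theorem 3.1]{CHR}.

For a Seifert fibered space, take $A$ to be the cyclic normal subgroup
generated by a regular fibre. Its automorphism group is finite. The
quotient is the fundamental group of the base orbifold, which is
hyperbolic when the Euler characteristic is negative (see
\cite[Section 2]{GL}).
\end{proof}

\end{document}
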